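\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\T}{\top}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\toP}{\xrightarrow{\ \Pb\ }}
\newcommand{\toD}{\xrightarrow{\ d\ }}

\title{Exact Maximum Likelihood Estimation and Efficiency Bounds for Diffusions Observed with Round-Off Errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the efficiency bound, and the limit law of the exact maximum likelihood estimator (MLE), for a diffusion that is sampled $n$ times on $[0,1]$ and rounded to a grid of mesh $\alpha_n\to0$. Limit theorems for this model go back to Delattre and Jacod (1997), but its likelihood theory has remained open. When $\alpha_n\sqrt n$ has a finite limit, we prove in every dimension that the model is locally asymptotically mixed normal at rate $\sqrt n$ and that the exact MLE is efficient. For scalar diffusions we cover every sequence $\alpha_n\to0$. If $\alpha_n\sqrt n\to\infty$, the rate is $1/\alpha_n$ and the information is $J\int_0^1\partial_\theta\sigma\,\partial_\theta\sigma^\T dt$, where $J\approx16.7$ is an explicit integral of theta functions. The proof starts from an idea of Nguyen (2026): a density expansion of high order is accurate in relative terms at every observed transition. We show that this accuracy holds along every path compatible with the rounded data, so that it survives integration over the unobserved positions. Coarse grids are then reached by trapping the data between a subsample and an experiment made of Brownian exit times.
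\end{abstract}

\section{Introduction}

High-frequency data are recorded on a grid. Prices move in ticks, and tracked particles are located in pixels. Once observations are close enough in time, a typical increment is no larger than the mesh of the grid, and methods designed for exact data fail. The realized variance of a rounded Brownian motion, for instance, no longer estimates its variance (Jacod, 1996).

Delattre and Jacod (1997) introduced the asymptotic framework for this problem. A diffusion is observed $n$ times on $[0,1]$ and rounded at a level $\alpha_n\to0$, and the governing quantity is $\alpha_n\sqrt n$, the ratio of the mesh to a typical increment. They prove laws of large numbers and central limit theorems for functions of the rounded increments when this ratio has a finite limit. Delattre (1997) studies parametric estimation, including the case of a diverging ratio. Rosenbaum (2009) estimates the integrated volatility at the rate $\min(\sqrt n,1/\alpha_n)$.

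This work does not say how small the asymptotic variance can be, or which estimator attains it. Without rounding, the bound comes from the local asymptotic mixed normality (LAMN) property, due to Dohnal (1987) and Gobet (2001). With rounding that is not negligible, we know of no proof of LAMN for a state-dependent volatility and of no result on the exact MLE. The obstacle is the likelihood itself. Rounded data are not Markov, and their likelihood is an $nd$-dimensional integral of a product of unknown transition densities. When $\alpha_n\sqrt n\to\infty$, almost all rounded increments are zero, and no Gaussian approximation of the increments is available.

\paragraph{Setting.}
We consider uniformly elliptic diffusions with smooth, bounded coefficients that depend on a finite-dimensional parameter. We call the grid \emph{fine} if $\alpha_n\sqrt n$ has a finite limit, and \emph{coarse} if $\alpha_n\sqrt n\to\infty$. Fine grids are treated in every dimension, and coarse grids in dimension one.

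\paragraph{The main idea.}
Nguyen (2026) obtains the asymptotics of the exact MLE for an exactly observed ergodic diffusion without differentiating the likelihood. The largest standardized increment is of order $\sqrt{\log n}$, so the Gaussian kernel at the data is at least a fixed negative power of $n$. An expansion of sufficiently high order therefore has a negligible \emph{relative} error at all transitions and all parameter values.

Our starting point is that a relative error bound is preserved by integration. On a fine grid, rounding confines each position to a cell of the size of one increment. Hence every path compatible with the data has standardized increments of order $\sqrt{\log n}$, and the expansion can be substituted under the integral sign. What remains is the partition function of an explicit chain with short memory, which we can differentiate.

\paragraph{Contributions.}
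\begin{enumerate}[leftmargin=*,itemsep=3pt]
\item \emph{Fine grids in every dimension} (Theorem~\ref{thm:fine}). The model is LAMN at rate $\sqrt n$, and the exact MLE is efficient. The information is a time integral of the Fisher information rate of a rounded Gaussian random walk.
\item \emph{Coarse grids} (Theorem~\ref{thm:coarse}). For scalar diffusions, LAMN and efficiency of the exact MLE hold at rate $1/\alpha_n$, however slowly $\alpha_n\to0$ or $\alpha_n\sqrt n\to\infty$. The information is explicit. For Brownian motion, the bound is about $5.6$ times smaller than the variance obtained by Rosenbaum (2009).
\item \emph{Inference that is valid in all regimes} (Proposition~\ref{prop:limit} and Corollary~\ref{cor:wald}). In dimension one, a single studentization makes the MLE asymptotically standard normal for every sequence $\alpha_n\to0$.
\end{enumerate}

\paragraph{Related literature.}
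Li and Mykland (2015) correct the bias of realized volatility under rounding, and A\"it-Sahalia and Jacod (2014) survey the subject. Robert and Rosenbaum (2011) use alternations and continuations of the price in a different model of tick data. These resemble the two types of excursion that appear below. For additive Gaussian noise, Gloter and Jacod (2001) and Ogihara (2018) prove local asymptotic normality when the diffusion coefficient is nonrandom. Such noise has a smooth density, whereas a round-off error is a discontinuous function of the path. Gloter and Gobet (2008) and Fukasawa and Ogihara (2020) prove LAMN for integrated and partially observed diffusions.

Several of our tools are borrowed. With constant coefficients, no drift and $\alpha_n\sqrt n$ constant, the data form a homogeneous hidden Markov model. Our control of likelihood derivatives by forgetting comes from that literature (Bickel, Ritov and Ryd\'en, 1998; Douc, Moulines and Ryd\'en, 2004). We deduce mixed normality from convergence of the Hessian by the argument of Sweeting (1980). Comparison with a richer experiment is used by Le Cam and Yang (1988) and Gloter and Gobet (2008). The removal of the drift in dimension one follows Dacunha-Castelle and Florens-Zmirou (1986), and the passage from the likelihood ratio field to the MLE follows Ibragimov and Has'minskii (1981).

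Section~\ref{sec:setup} describes the model and the expansion, Section~\ref{sec:ass} gives the assumptions, and Section~\ref{sec:main} states the results. Section~\ref{sec:disc} concludes, and the appendices contain the proofs.

\section{The model and the expansion}\label{sec:setup}

\paragraph{Model and notation.}
Let $X$ be the $d$-dimensional diffusion
\[
dX_t=\mu(X_t;\theta)\,dt+\sigma(X_t;\theta)\,dW_t,\qquad X_0=0,\qquad a=\sigma\sigma^\T,
\]
with law $\Pb_\theta$ and true parameter $\theta_0\in\Theta\subset\R^p$. Let $t_i=i\Delta_n$, where $n\Delta_n\le1$ and $n\Delta_n\to1$. The main case is $\Delta_n=1/n$, and the extra freedom is needed for subsamples. We observe
\[
Y_i=\lfloor X_{t_i}/\alpha_n\rfloor\in\Z^d,\qquad i=0,\dots,n,
\]
with the integer part taken coordinatewise. Put $\beta_n=\alpha_n/\sqrt{\Delta_n}$ and $\xi_i=\beta_n(Y_i-Y_{i-1})$. A path compatible with the data has positions and standardized increments
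\begin{equation}\label{eq:latent}
x_i=\alpha_n(Y_i+v_i),\qquad z_i=\frac{x_i-x_{i-1}}{\sqrt{\Delta_n}}=\xi_i+\beta_n(v_i-v_{i-1}),
\end{equation}
where $v_i\in[0,1)^d$ and $v_0=0$. If $p_\Delta(x'|x;\theta)$ is the transition density, the exact log-likelihood is
\[
\ell_n(\theta)=\log\Big(\alpha_n^{nd}\int\prod_{i=1}^np_{\Delta_n}(x_i|x_{i-1};\theta)\,dv_1\cdots dv_n\Big).
\]
Under Assumption~\ref{A:smooth} below it is finite. It is also continuous, because $\Pb_\theta$ is weakly continuous in $\theta$ and cell boundaries are null sets. We write $\hat\theta_n$ for a maximizer, or for any estimator with $\ell_n(\hat\theta_n)\ge\sup_\Theta\ell_n-o_\Pb(1)$.

We say that the model is \emph{LAMN with rate $r_n$ and information $\Gamma$} if $\Gamma=\Gamma(X)$ is almost surely positive definite and there are statistics $S_n$ such that, under $\theta_0$ and for every $M$,
\begin{equation}\label{eq:lamn}
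\sup_{|u|\le M}\big|\ell_n(\theta_0+u/r_n)-\ell_n(\theta_0)-u^\T S_n+\tfrac12u^\T\Gamma u\big|\toP0,\qquad (S_n,X)\toD(\Gamma^{1/2}N,X).
\end{equation}
Here $N$ is standard normal and independent of $X$, so the convergence of $S_n$ is stable. In our results $\Gamma$ is a continuous functional of the path, and can be evaluated at the rounded path instead.

\paragraph{The density expansion.}
Let $\phi(\cdot;c)$ be the $N(0,c)$ density. We use the expansion of Yang, Chen and Wan (2019) with zero centering. Under Assumption~\ref{A:smooth}, Proposition~1 of Nguyen (2026) gives the following. For each $K\ge1$ there are $C_K$ and $r_K$ such that, for all $\Delta\le1$, $x$, $x'$ and $\theta$, with $z=(x'-x)/\sqrt\Delta$,
\begin{equation}\label{eq:exp}
\big|\Delta^{d/2}p_\Delta(x'|x;\theta)-\phi(z;a(x;\theta))\,(1+R(z;x,\theta))\big|\le C_K(1+|x|)^{r_K}\Delta^{(K+1)/2}.
\end{equation}
Here $R=\sum_{k=1}^K\Delta^{k/2}P_k$, and $P_k$ is a polynomial in $z$ of degree at most $3k$. Its coefficients are polynomials in $a^{-1}$, $\mu$, $a$ and their derivatives at $x$, so they are bounded together with their $\theta$-derivatives. (Nguyen uses separate drift and volatility parameters; restrict his result to the diagonal of $\Theta\times\Theta$.) Our surrogate for $\ell_n$ is
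\[
\tilde\ell_n(\theta)=\log\int\prod_{i=1}^n\phi(z_i;a(x_{i-1};\theta))\,(1+R(z_i;x_{i-1},\theta))\,dv_1\cdots dv_n .
\]

\paragraph{The rounded random walk.}
Let $Z_1,Z_2,\dots$ be independent $N(0,c)$ vectors, and let $V_0$ be independent of them and uniform on $[0,1)^d$. For $\beta>0$, let $\xi_i$ be $\beta$ times the $i$th increment of $\lfloor V_0+\beta^{-1}\sum_{j\le i}Z_j\rfloor$. For $\beta=0$, let $\xi_i=Z_i$. The sequence $(\xi_i)$ is stationary, and $(\xi_1,\dots,\xi_m)$ has density
\[
D^\beta_m(\xi;c)=\int_{[0,1)^{d(m+1)}}\prod_{i=1}^m\phi(\xi_i+\beta(v_i-v_{i-1});c)\,dv_0\cdots dv_m
\]
with respect to $\beta^{md}$ times counting measure, or to Lebesgue measure if $\beta=0$. This is the local model for the data.

\section{Assumptions}\label{sec:ass}

There are two assumptions. The first supports the expansion, and the second identifies the parameter.

\begin{assumption}[smoothness and ellipticity]\label{A:smooth}
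$\Theta$ is the closure of a bounded convex open set, and $\theta_0$ is an interior point. The functions $\mu$ and $\sigma$ are $C^\infty$ in $(x,\theta)$, and they and all their partial derivatives are bounded. There is $\lambda>0$ such that $a(x;\theta)-\lambda\,\mathrm{Id}$ is always positive semidefinite.
\end{assumption}

The drift may depend on $\theta$. On a fixed time span it does not contribute to the information. When $d=1$ we take $\sigma>0$.

\begin{assumption}[identifiability]\label{A:id}
Almost surely under $\theta_0$,
\[
\chi:=\inf_{\theta\ne\theta_0}|\theta-\theta_0|^{-2}\int_0^1|a(X_t;\theta)-a(X_t;\theta_0)|^2\,dt>0 .
\]
\end{assumption}

By compactness, this combines the two conditions used for unrounded data: distinct parameters give distinct volatility paths, and the information matrix is nonsingular. Rounding requires nothing more.

\section{Main results}\label{sec:main}

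We first state the approximation of the likelihood and the properties of the local model. We then treat fine and coarse grids in turn.

\subsection{A uniform approximation of the likelihood}

\begin{proposition}[approximation error]\label{prop:unif}
Suppose Assumption~\ref{A:smooth} holds and $\beta_n$ is bounded. There are an order $K$ and events $\Omega_n$, determined by the data, such that $\inf_\theta\Pb_\theta(\Omega_n)\to1$ and, on $\Omega_n$ and for large $n$,
\[
\sup_{\theta\in\Theta}\big|\ell_n(\theta)-nd\log\beta_n-\tilde\ell_n(\theta)\big|\le C/n .
\]
Moreover, on $\Omega_n$, the derivatives of $\tilde\ell_n$ of orders one to three are bounded on $\Theta$ by $C\sum_{i=1}^n(1+|\xi_i|^6)$.
\end{proposition}

The first bound uses only the size of $p_\Delta$. The second holds because, in the exponent of $\phi(z_i;c)$, the only term that couples $v_{i-1}$ and $v_i$ is $\beta_n^2v_{i-1}^\T c^{-1}v_i$. It does not involve $\xi_i$. The latent positions therefore forget their past at a uniform rate, even across the largest increments of the sample.

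\subsection{Fine grids}

Let $\cC$ be the set of symmetric matrices with eigenvalues in $[\lambda/2,2\sup\|a\|]$.

\begin{proposition}[the local model]\label{prop:walk}
Fix $\bar\beta<\infty$, and let $0\le\beta\le\bar\beta$ and $c_0,c\in\cC$.
\begin{enumerate}[label=(\alph*),nosep]
\item The limit $H_\beta(c_0,c)=\lim_mm^{-1}\E_{c_0}\log D_m^\beta(\xi;c)$ exists and is twice differentiable in $c$. It and these derivatives are jointly continuous in $(\beta,c_0,c)$, and $\partial_c^2H_\beta$ is Lipschitz in $c$. The bilinear form $\cI_\beta(c_0)=-\partial_c^2H_\beta(c_0,c)|_{c=c_0}$ is the limit of $m^{-1}$ times the Fisher information of $(\xi_1,\dots,\xi_m)$.
\item There is $\kappa>0$ such that $\cK_\beta(c_0,c):=H_\beta(c_0,c_0)-H_\beta(c_0,c)\ge\kappa|c-c_0|^2$.
\end{enumerate}
\end{proposition}

\begin{theorem}[fine grids]\label{thm:fine}
Suppose Assumptions~\ref{A:smooth} and \ref{A:id} hold, $d\ge1$ and $\beta_n\to\beta\in[0,\infty)$. Then:
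\begin{enumerate}[label=(\alph*),nosep]
\item the model is LAMN with rate $\sqrt n$ and information
\[
\Gamma_{jk}=\int_0^1\cI_\beta(a)\big[\partial_{\theta_j}a,\partial_{\theta_k}a\big](X_t;\theta_0)\,dt;
\]
\item $\sqrt n(\hat\theta_n-\theta_0)=\Gamma^{-1}S_n+o_\Pb(1)$, which converges stably to $\Gamma^{-1/2}N$.
\end{enumerate}
\end{theorem}

By (a), the convolution and local asymptotic minimax theorems of Jeganathan (1982, 1983) apply, with bound $\Gamma^{-1}$. Part (b) says that the exact MLE attains this bound. By Proposition~\ref{prop:unif}, so does the maximizer of $\tilde\ell_n$, which can be evaluated by a forward recursion on the unit cube. For $\beta=0$, $\cI_0$ is the Gaussian information, and we recover the bound of Gobet (2001).

\subsection{Coarse grids}

Let $d=1$. By scaling, $\cI_\beta(c)[\dot c,\dot c]=I(\beta/\sqrt c)\,(\dot c/2c)^2$ for a continuous positive function $I$ on $[0,\infty)$ with $I(0)=2$. Thus $I(b)$ is the information on $\log\sigma$ per observation when the mesh is $b$ standard deviations.

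An excursion of a standard Brownian motion away from $\Z$ either returns to the integer it left (type $e=0$) or reaches a neighboring one (type $e=1$). The It\^o measure of its length $t$ and its type has the positive density
\[
\nu(t,e)=\pi^2\sum_{k\ge1}(-1)^{e(k+1)}k^2\exp(-\pi^2k^2t/2),
\]
normalized so that $\sum_e\int t\,\nu(t,e)\,dt=1$. Define
\begin{equation}\label{eq:J}
J=\sum_{e=0}^1\int_0^\infty\frac{(3\nu+2t\,\partial_t\nu)^2}{\nu}(t,e)\,dt .
\end{equation}
Numerical quadrature gives $J\approx16.7$. This value is not used in the proofs.

\begin{proposition}[limit of the information]\label{prop:limit}
$J$ is finite, $b^2I(b)\le J$ for all $b$, and $b^2I(b)\to J$ as $b\to\infty$.
\end{proposition}

\begin{theorem}[coarse grids]\label{thm:coarse}
Suppose Assumptions~\ref{A:smooth} and \ref{A:id} hold, $d=1$, $\alpha_n\to0$ and $\beta_n\to\infty$. Then:
\begin{enumerate}[label=(\alph*),nosep]
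\item the model is LAMN with rate $1/\alpha_n$ and information
\[
\Gamma=J\int_0^1(\partial_\theta\sigma\,\partial_\theta\sigma^\T)(X_t;\theta_0)\,dt;
\]
\item $\alpha_n^{-1}(\hat\theta_n-\theta_0)=\Gamma^{-1}S_n+o_\Pb(1)$, which converges stably to $\Gamma^{-1/2}N$.
\end{enumerate}
\end{theorem}

Here $\hat\theta_n$ is the exact MLE based on the whole sample. The proof bounds the information from both sides. The data contain subsamples to which Theorem~\ref{thm:fine} applies. They are in turn a function of a richer experiment, whose likelihood is a product of Brownian exit densities. Proposition~\ref{prop:limit} shows that the two bounds meet.

\paragraph{An example.}
Let $X=\sigma W$ on a coarse grid. The efficient asymptotic variance for $\sigma^2$ is $4\sigma^2\alpha_n^2/J$. Rosenbaum (2009) obtains $4\sigma^2\alpha_n^2/3$ with an estimator built from absolute increments, which is larger by the factor $J/3\approx5.6$. Absolute increments count the crossings of the grid. Formula \eqref{eq:J} also uses the length and type of each stay in a cell.

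\paragraph{Consequences for inference.}
A user does not need to decide which regime applies.

\begin{corollary}[studentized MLE]\label{cor:wald}
Suppose Assumptions~\ref{A:smooth} and \ref{A:id} hold and $d=1$. Let $\alpha_n\to0$ be arbitrary, and put
\[
\hat\Gamma_n=\sum_{i=1}^n\Big[I(\beta_n/\sigma)\,\frac{\partial_\theta\sigma\,\partial_\theta\sigma^\T}{\sigma^2}\Big](\alpha_nY_{i-1};\hat\theta_n).
\]
Then $\hat\Gamma_n^{1/2}(\hat\theta_n-\theta_0)\toD N$.
\end{corollary}

\section{Conclusion}\label{sec:disc}

For smooth, bounded and elliptic coefficients, we have found the efficiency bound under rounding and shown that the exact MLE attains it. The result covers every rounding level $\alpha_n\to0$ in dimension one, and fine grids in every dimension. The step that opens the problem is that the relative accuracy of a high-order expansion holds on the whole set of paths compatible with the data.

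We have not treated coarse grids when $d\ge2$, where the process does not regenerate on the grid. For $0<\beta<\infty$ the information is identified as a limit, and we have no closed form for it. Unbounded or degenerate coefficients, and semiparametric bounds for the integrated volatility, are also left open.

\appendix

\section{Preliminary lemmas}

Constants $C$ may depend on the bounds in Assumption~\ref{A:smooth} and, in Appendices~\ref{app:walk} and \ref{app:fine}, on an upper bound for $\beta$ and $\beta_n$. Let $\hat X_n$ be the piecewise linear path through the points $(t_i,\alpha_nY_i)$, constant after $t_n$. We construct all the diffusions from one Brownian motion. If the true parameter is $\theta_n\to\theta_0$, then both the diffusion and $\hat X_n$ converge, uniformly and in probability, to the diffusion with parameter $\theta_0$.

The first lemma bounds the derivatives of a chain integral.

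\begin{lemma}[chain integrals]\label{lem:chain}
Let $k_1,\dots,k_m$ be positive functions of $v,v'\in[0,1)^d$ and of a parameter $\theta$. Suppose that, for each $\theta$,
\[
\log k_i=f_i(v)+g_i(v')+b_i(v,v')
\]
with $f_i,g_i$ bounded and $|b_i|\le B$, where $B\ge1$. Suppose that the $\theta$-derivatives of $\log k_i$ of orders one to three are continuous in $\theta$ and bounded by $w_i\ge1$. Let $\pi_0$ be a probability measure. Then the $\theta$-derivatives of orders one to three of
\[
\log\int\pi_0(dv_0)\prod_{i=1}^mk_i(v_{i-1},v_i;\theta)\,dv_1\cdots dv_m
\]
are bounded by $C_B\sum_iw_i^3$.
\end{lemma}

\begin{proof}
The normalized integrand is the law of a Markov chain. Its $i$th transition is proportional to $e^{b_i(v,v')}\pi_i(dv')$ for a probability measure $\pi_i$ that does not depend on $v$, so it dominates $e^{-2B}\pi_i$. Put $\rho=1-e^{-2B}$. If $F$ depends on $(v_0,\dots,v_i)$ and $G$ on $(v_j,\dots,v_m)$, with $j\ge i$, then $|\mathrm{Cov}(F,G)|\le2\rho^{j-i}\|F\|_\infty\|G\|_\infty$.

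Let $F_i$ be functions of $(v_{i-1},v_i)$ bounded by $w_i$, centered if necessary. Then $|\mathrm{Cov}(F_i,F_j)|\le Cw_iw_j\rho^{|j-i|}$. For $i\le j\le k$, the third cumulant equals both $\mathrm{Cov}(F_i,F_jF_k)$ and $\mathrm{Cov}(F_iF_j,F_k)$. Using the larger of the two gaps bounds it by $Cw_iw_jw_k\rho^{(k-i)/2}$. The derivatives in question are sums of joint cumulants, of order at most three, of the variables $\sum_i\partial_\theta^l\log k_i$. Sum the bounds, using $3w_iw_jw_k\le w_i^3+w_j^3+w_k^3$.
\end{proof}

The second lemma is a form of the argument of Sweeting (1980). It removes the need for a central limit theorem for the score.

\begin{lemma}[mixed normality]\label{lem:sweet}
Consider experiments with mutually equivalent laws, whose data determine $Y$, and in which $Y$ has its law under $\Pb_\theta$. Let $r_n\to\infty$ and $\theta_{n,u}=\theta_0+u/r_n$, and let $L_n(u)$ be the likelihood ratio of $\theta_{n,u}$ to $\theta_0$. Let $\Gamma$ be a continuous functional of the path with values in the positive semidefinite matrices. Suppose there are statistics $S_n$ such that, for all $u$ and $u'$,
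\[
\log L_n(u')=u'^\T S_n-\tfrac12u'^\T\Gamma(\hat X_n)u'+o_\Pb(1)\qquad\text{under }\theta_{n,u}.
\]
Then, under $\theta_0$, $(S_n,\hat X_n)\toD(\Gamma^{1/2}N,X)$ and $\E L_n(u)^{1/2}\to\E\exp(-u^\T\Gamma u/8)$, where $\Gamma=\Gamma(X)$.
\end{lemma}

\begin{proof}
Under $\theta_{n,u}$, the ratio $L_n(u')/L_n(u)$ has mean one, so its logarithm is bounded above in probability. Letting $u'-u$ run through the coordinate vectors and their negatives shows that $S_n$ is tight under $\theta_{n,u}$, for every $u$. Hence $\log L_n(u)$ is tight under both $\theta_0$ and $\theta_{n,u}$, and the two sequences of laws are contiguous.

Let $(S,X)$ be a subsequential limit of $(S_n,\hat X_n)$ under $\theta_0$. The limit law of $\hat X_n$ is the same under $\theta_{n,u}$. Le Cam's third lemma therefore gives
\[
\E\big[g(X)\exp(u^\T S-\tfrac12u^\T\Gamma u)\big]=\E g(X)
\]
for all bounded continuous $g$ and all $u$. Thus $S$ is $N(0,\Gamma)$ given $X$. The last claim follows because $L_n(u)^{1/2}$ is bounded in $L^2$.
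\end{proof}

\section{Proof of Proposition~\ref{prop:walk}}\label{app:walk}

The function $\log\phi(\xi+\beta(v'-v);c)$ is bounded in absolute value by $C(1+|\xi|^2)$, and its oscillation in $(v,v')$ is at most $C(1+|\xi|)$. Replacing $v_m$ by a new integration variable in the $(m+1)$th factor therefore gives
\begin{equation}\label{eq:cut}
\big|\log D^\beta_{m+m'}(\xi)-\log D^\beta_m(\xi_1,\dots,\xi_m)-\log D^\beta_{m'}(\xi_{m+1},\dots,\xi_{m+m'})\big|\le C(1+|\xi_{m+1}|).
\end{equation}
Note also that $|\xi_i-Z_i|\le\beta\sqrt d$.

\paragraph{Part (a).}
Let $G_m=\E_{c_0}\log D^\beta_m(\xi;c)$. By \eqref{eq:cut} and stationarity, $|G_{m+m'}-G_m-G_{m'}|\le C$. Hence $H_\beta$ exists and $|G_m-mH_\beta|\le C$. Write $Z_i=c_0^{1/2}N_i$. At each given $(\beta,c_0)$, including $\beta=0$, the $\xi_i$ are almost surely continuous in $(\beta,c_0)$. So $G_m$ is jointly continuous by dominated convergence, and so is the uniform limit $H_\beta$.

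Lemma~\ref{lem:chain} applies with $c$ as the parameter, $b_i=\beta^2v^\T c^{-1}v'$ and $w_i=C(1+|\xi_i|^2)$. It shows that $G_m/m$ is bounded in $C^3$ as a function of $c$, uniformly in $(m,\beta,c_0)$. By the Arzel\`a--Ascoli theorem, the first two derivatives converge uniformly, and their limits are jointly continuous and Lipschitz in $c$. At $c=c_0$, $\partial_cG_m=0$ and $-\partial_c^2G_m$ is the Fisher information. This proves (a), and shows that $\partial_cH_\beta=0$ at $c=c_0$.

\paragraph{Other starting points.}
Let $\beta>0$. The fractional parts $V_i$ of the walk form a Markov chain on the torus, with transition density $\sum_{k\in\Z^d}\beta^d\phi(\beta(k+v'-v);c_0)$. This is bounded below uniformly in $\beta\le\bar\beta$ and $c_0\in\cC$. A walk started at $V_0=v$ can therefore be coupled with a stationary walk so that their fractional parts agree from a time $\tau$ on, where $\tau$ has uniformly geometric tails. Their increments $\xi_i$ and $\xi_i'$ agree for $i>\tau$. The two values of $\log D^\beta_m$ thus differ by at most $C\sum_{i\le\tau}(1+|\xi_i|^2+|\xi_i'|^2)$, which has bounded mean by the Cauchy--Schwarz inequality. Writing $\E^v$ for the expectation with $V_0=v$, we obtain
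\begin{equation}\label{eq:start}
\big|\E^v_{c_0}\log D_m^\beta(\xi;c)-mH_\beta(c_0,c)\big|\le C\qquad\text{for all }v\text{ and }m.
\end{equation}

\paragraph{Part (b).}
By continuity we may assume $\beta>0$. Given $Z_1$, the coordinates $\xi_1^j$ are independent. Each has mean $Z_1^j$, and is zero or has the sign of $Z_1^j$. Hence
\[
\E_c|\xi_1^j|=(2c_{jj}/\pi)^{1/2},\qquad\E_c\,\xi_1^j\xi_1^k=c_{jk}\quad(j\ne k).
\]
So one of the functions $f(\xi)=|\xi^j|$ or $f(\xi)=\xi^j\xi^k$ satisfies $|\E_{c_0}f-\E_cf|\ge|c-c_0|/C$.

By the minorization above, $g(v)=\sum_{i\ge1}(\E_c^vf(\xi_i)-\E_cf)$ is bounded. Under $c$, the variables $f(\xi_i)-\E_cf+g(V_i)-g(V_{i-1})$ are martingale differences bounded by $C(1+|Z_i|^2)$. Hence there is $s_0>0$ such that
\[
\log\E_c\exp\Big(s\sum_{i\le m}(f(\xi_i)-\E_cf)\Big)\le Cms^2+C\qquad\text{for }|s|\le s_0.
\]
The quantity $\cK_\beta$ is the relative entropy per observation. The Donsker--Varadhan inequality gives $\cK_\beta(c_0,c)\ge s(\E_{c_0}f-\E_cf)-Cs^2$ for $|s|\le s_0$. Take $s$ to be a small multiple of $\E_{c_0}f-\E_cf$. \qed

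\section{Proofs of Proposition~\ref{prop:unif} and Theorem~\ref{thm:fine}}\label{app:fine}

\paragraph{Proof of Proposition~\ref{prop:unif}.}
Let
\[
\Omega_n=\Big\{\max_i|\xi_i|\le C_0\sqrt{\log n},\ \max_i\alpha_n|Y_i|\le\log n\Big\}.
\]
The coefficients are bounded, and $\xi_i$ differs from the standardized increment of $X$ by at most $\beta_n\sqrt d$. The exponential inequality for continuous martingales and a union bound give $\inf_\theta\Pb_\theta(\Omega_n)\to1$ for $C_0$ large. They also show that all moments of $\xi_i$ are bounded, conditionally on the path up to $t_{i-1}$.

Work on $\Omega_n$ with $n$ large. By \eqref{eq:latent}, \emph{every} choice of $(v_i)$ gives $|z_i|\le2C_0\sqrt{\log n}$ and $|x_i|\le2\log n$. Hence $\phi(z_i;a(x_{i-1};\theta))\ge n^{-2C_0^2/\lambda}/C$. Also, $R$ and its first three $\theta$-derivatives tend to zero uniformly. Choose $K$ with $(K+1)/2>2+2C_0^2/\lambda$. Then \eqref{eq:exp} gives
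\[
\bigg|\frac{\Delta_n^{d/2}\,p_{\Delta_n}(x_i|x_{i-1};\theta)}{\phi(z_i;a(x_{i-1};\theta))\,(1+R(z_i;x_{i-1},\theta))}-1\bigg|\le\frac C{n^2}
\]
for all $i$, $\theta$ and $(v_i)$. Multiplying over $i$ and integrating over $(v_i)$ proves the first claim.

Let $k_i$ be the denominator in the last display, and put $c_i=a(\alpha_nY_{i-1};\theta)$. Since $\alpha_n\log n\to0$,
\begin{equation}\label{eq:freeze}
\log k_i=\log\phi(\xi_i+\beta_n(v_i-v_{i-1});c_i)+o(1)
\end{equation}
uniformly. So Lemma~\ref{lem:chain} applies with $b_i=\beta_n^2v^\T c_i^{-1}v'+o(1)$ and $w_i=C(1+|\xi_i|^2)$. This proves the second claim. \qed

\medskip
We now prove Theorem~\ref{thm:fine}. In Steps 1 and 2 the true parameter is any sequence $\theta_n\to\theta_0$. Let
\[
U(\theta)=\int_0^1H_\beta\big(a(X_t;\theta_0),a(X_t;\theta)\big)\,dt,
\]
evaluated along the limiting diffusion. By Proposition~\ref{prop:walk}(a), $U$ has a Lipschitz second derivative, $\partial U(\theta_0)=0$ and $\partial^2U(\theta_0)=-\Gamma$.

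\paragraph{Step 1: a law of large numbers.}
We show that $\tilde\ell_n(\theta)/n\toP U(\theta)$ for each $\theta$. Fix $m$, and split the sample into blocks of $m$ steps that start at the times $s_j=t_{jm}$. The last, incomplete block contributes $O_\Pb(1)$. In block $j$, replace $c_i$ in \eqref{eq:freeze} by $a(X_{s_j};\theta)$. This changes $\log k_i$ by at most $C(1+|\xi_i|^2)(\alpha_n+|X_{t_{i-1}}-X_{s_j}|)$, and these errors sum to $o_\Pb(n)$. Then cut the integral at the start of each block, as in \eqref{eq:cut}. With
\[
B_j=\log D_m^{\beta_n}\big(\xi_{jm+1},\dots,\xi_{jm+m};a(X_{s_j};\theta)\big),
\]
we obtain
\[
\Big|\tilde\ell_n(\theta)-\sum_jB_j\Big|\le C\sum_j(1+|\xi_{jm+1}|)+o_\Pb(n).
\]
The sum on the right has mean at most $Cn/m$.

The $B_j$ have bounded conditional second moments. So, up to $o_\Pb(n)$, we may replace each $B_j$ by its conditional mean given the path up to $s_j$. By \eqref{eq:exp} and Scheff\'e's lemma, given $X_{s_j}=x$, the next $m$ standardized increments of $X$ approach independent $N(0,a(x;\theta_n))$ vectors in total variation. This holds uniformly for $x$ in compact sets. By \eqref{eq:start}, with $v$ the fractional part of $x/\alpha_n$, the conditional mean of $B_j$ is
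\[
mH_{\beta_n}\big(a(x;\theta_n),a(x;\theta)\big)+O(1),
\]
where the $O(1)$ term is bounded independently of $m$ for large $n$. The resulting Riemann sum converges to $U(\theta)$, by joint continuity of $H$. Let $n\to\infty$ and then $m\to\infty$.

\paragraph{Step 2: a global expansion.}
By Proposition~\ref{prop:unif}, the derivatives of $\tilde\ell_n/n$ up to order three are $O_\Pb(1)$, uniformly on $\Theta$. With Step~1 and the Arzel\`a--Ascoli theorem, this gives $\|\tilde\ell_n/n-U\|_{C^2(\Theta)}\toP0$. Put $S_n=n^{-1/2}\partial\tilde\ell_n(\theta_0)$ on $\Omega_n$, and $S_n=0$ elsewhere. Apply Taylor's formula to $\tilde\ell_n-nU$, and return to $\ell_n$ by Proposition~\ref{prop:unif}. Uniformly over $\theta=\theta_0+u/\sqrt n\in\Theta$,
\begin{equation}\label{eq:global}
\ell_n(\theta)-\ell_n(\theta_0)=u^\T S_n-n\int_0^1\cK_\beta\big(a(X_t;\theta_0),a(X_t;\theta)\big)\,dt+o_\Pb(1+|u|^2).
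\end{equation}
For bounded $u$, the middle term is $-\frac12u^\T\Gamma u+o(1)$, uniformly. Since \eqref{eq:global} holds under every $\theta_n\to\theta_0$, Lemma~\ref{lem:sweet} gives \eqref{eq:lamn}. By Proposition~\ref{prop:walk}(b), the eigenvalues of $\Gamma$ are at least $2\kappa\chi>0$. This proves (a).

\paragraph{Step 3: the MLE.}
Under $\theta_0$, \eqref{eq:global} and Proposition~\ref{prop:walk}(b) give, uniformly in $u$,
\begin{equation}\label{eq:major}
\ell_n(\theta_0+u/\sqrt n)-\ell_n(\theta_0)\le|u||S_n|-\kappa\chi|u|^2+o_\Pb(1+|u|^2).
\end{equation}
Hence $\hat u_n=\sqrt n(\hat\theta_n-\theta_0)$ is tight. Comparing \eqref{eq:lamn} at $\hat u_n$ and at $\Gamma^{-1}S_n$ gives
\[
(\hat u_n-\Gamma^{-1}S_n)^\T\Gamma(\hat u_n-\Gamma^{-1}S_n)\le o_\Pb(1),
\]
which proves (b). \qed

\section{An explicit richer experiment and the proof of Proposition~\ref{prop:limit}}\label{app:cycle}

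From now on $d=1$, and we write $\alpha=\alpha_n$. Let $F(x;\theta)=\int_0^xdy/\sigma(y;\theta)$, and let $\Qb_\theta$ be the law under which $F(X;\theta)$ is a standard Brownian motion. This is our model with drift $\frac12\sigma\partial_x\sigma$, so it satisfies Assumption~\ref{A:smooth}. In this appendix we work under $\Qb_\theta$, with time running over $[0,\infty)$.

\paragraph{Exit densities.}
Start a Brownian motion at $\delta\in(0,\eta)$, and let $f_\delta(t,e;\eta)$ be the density of leaving $(0,\eta)$ at time $t$ through $0$ (if $e=0$) or through $\eta$ (if $e=1$). With $\varphi_t(y)=y(2\pi t^3)^{-1/2}\exp(-y^2/2t)$, the classical eigenfunction and image expansions are
\begin{gather}
f_\delta(t,e;\eta)=\frac{\pi}{\eta^2}\sum_{k\ge1}(-1)^{e(k+1)}k\sin\Big(\frac{k\pi\delta}\eta\Big)\exp\Big(-\frac{\pi^2k^2t}{2\eta^2}\Big),\label{eq:eigen}\\
f_\delta(t,0;\eta)=\varphi_t(\delta)+\sum_{k\ge1}\int_{-\delta}^\delta\varphi_t'(2k\eta+y)\,dy,\qquad
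f_\delta(t,1;\eta)=-\sum_{k\ge0}\int_{-\delta}^\delta\varphi_t'((2k+1)\eta+y)\,dy.\label{eq:image}
\end{gather}
Define $J(\delta)=\delta^{-1}\sum_e\int_0^\infty(\partial_\eta f_\delta)^2/f_\delta\,dt$ at $\eta=1$. By scaling, the Fisher information of $f_\delta(\cdot;\eta)$ for $\log\eta$ is $(\delta/\eta)J(\delta/\eta)$.

\begin{lemma}[exit densities]\label{lem:exit}
\leavevmode
\begin{enumerate}[label=(\alph*),nosep]
\item For fixed $\delta$ and $\eta$ in a compact subset of $(\delta,\infty)$, $|\partial_\eta^l\log f_\delta|\le C(t+1/t)^l$ for $l=1,2,3$. The exit time has bounded moments of all positive and negative orders.
\item $J<\infty$, and $J(\delta)\to J$ as $\delta\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For large $t$, the term $k=1$ dominates \eqref{eq:eigen}. For small $t$, the terms $\varphi_t(\delta)$ and $\varphi_t(\eta-\delta)$ dominate the two series in \eqref{eq:image}. In between, $f_\delta$ is smooth and positive. The bounds follow by termwise differentiation.

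(b) By \eqref{eq:eigen}, $f_\delta/\delta\to\eta^{-3}\nu(t/\eta^2,e)$, and the $\eta$-derivative at $\eta=1$ converges to $-(3\nu+2t\partial_t\nu)$. It remains to dominate $(\partial_\eta f_\delta)^2/(\delta f_\delta)$. Let $\delta\le\frac14$ and $\eta=1$.

For $t\le t_*$, with $t_*$ small and independent of $\delta$, use \eqref{eq:image}. If $e=0$, then $f_\delta\ge\frac12\varphi_t(\delta)\ge C^{-1}\delta e^{-1/(32t)}$ and $|\partial_\eta f_\delta|\le C\delta e^{-1/t}$. If $e=1$, all terms are positive and the first dominates, so $|\partial_\eta f_\delta|\le Cf_\delta/t$ and $f_\delta\le C\delta t^2$. In both cases the integrand is bounded.

For $t\ge t_*$, \eqref{eq:eigen} shows that $e^{\pi^2t/2}f_\delta/\delta$ converges uniformly to $e^{\pi^2t/2}\nu$, which is bounded below. It also gives $|\partial_\eta f_\delta|\le C\delta te^{-\pi^2t/2}$. So the integrand is at most $Ct^2e^{-\pi^2t/2}$ for small $\delta$.
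\end{proof}

\paragraph{The cycle experiment.}
The map $F(\cdot;\theta)$ sends the cell $[k\alpha,(k+1)\alpha)$ to an interval of length $\alpha\eta_k(\theta)$, where
\[
\eta_k(\theta)=\alpha^{-1}\int_{k\alpha}^{(k+1)\alpha}\frac{dy}{\sigma(y;\theta)}.
\]
Fix $0<\delta\le1/(2\sup\sigma)$, so that $\eta_k\ge2\delta$, and put $\tau_0=0$. At time $\tau_{j-1}$ the process is on the grid. Cycle $j$ has two stages.
\begin{enumerate}[label=(\roman*),nosep]
\item Record the path of $F(X_t;\theta)-F(X_{\tau_{j-1}};\theta)$ until it reaches $\pm\alpha\delta$. Its law does not depend on $\theta$. At the end of this stage, $X$ is inside a cell $k_j$.
\item Wait until $X$ reaches the boundary of this cell, at time $\tau_j$. Record the duration $\alpha^2T_j$ of this stage, and the type $e_j$, which is $0$ if $X_{\tau_j}=X_{\tau_{j-1}}$ and $1$ otherwise.
\end{enumerate}
Stop after cycle $\cN=\min\{j:\tau_j\ge1\}$.

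The record determines $k_j$, $\tau_j$ and $\lfloor X_t/\alpha\rfloor$ for all $t\le1$, through a map that does not involve $\theta$. Indeed, in stage (i) the cell is given by the sign of the recorded path, and in stage (ii) it is constant. The laws of the record thus form an experiment of which $Y$ is a statistic. By the strong Markov property, its likelihood ratio is
\[
\Lambda_n(\theta)=\prod_{j\le\cN}\frac{f_\delta(T_j,e_j;\eta_{k_j}(\theta))}{f_\delta(T_j,e_j;\eta_{k_j}(\theta_0))}.
\]

\begin{lemma}[the cycle experiment]\label{lem:cycle}
Let $\alpha\to0$. Under Assumption~\ref{A:smooth}:
\begin{enumerate}[label=(\alph*),nosep]
\item $\sup_\theta\E_\theta|\alpha\,\partial_\theta\log\Lambda_n(\theta)|^q\le C_q$ for every $q\ge2$;
\item $\E_{\theta_0}\Lambda_n(\theta_0+\alpha u)^{1/2}\to\E\exp(-u^\T\Gamma^{[\delta]}u/8)$, where $\Gamma^{[\delta]}=\int_0^1\gamma(X_t)\,dt$ and
\[
\gamma(x)=\big[J(\delta\sigma)\,\partial_\theta\sigma\,\partial_\theta\sigma^\T\big](x;\theta_0).
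\]
\end{enumerate}
\end{lemma}

\begin{proof}
The durations of the first stages are independent, and each is distributed as $\alpha^2\delta^2$ times the exit time of Brownian motion from $(-1,1)$. Hence $\E_\theta\cN^q\le C_q\alpha^{-2q}$. By Lemma~\ref{lem:exit}(a), the scores of the cycles are martingale differences with bounded conditional moments. Rosenthal's inequality gives (a).

For (b), let the true parameter be $\theta_n\to\theta_0$. Let $A_j$ be minus the Hessian at $\theta_0$ of the logarithm of the $j$th factor. Condition on the past at $\tau_{j-1}$, and put $x=X_{\tau_{j-1}}$ and $\eta=1/\sigma(x;\theta_0)$. We have $\eta_{k_j}(\cdot)=1/\sigma(x;\cdot)+O(\alpha)$ in $C^2(\Theta)$. Hence, uniformly in $x$, the conditional mean of $A_j$ is
\[
\frac\delta\eta\,J\Big(\frac\delta\eta\Big)\frac{\partial_\theta\sigma\,\partial_\theta\sigma^\T}{\sigma^2}+o(1)=\delta\eta\,\gamma(x)+o(1).
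\]
The conditional mean of $(\tau_j-\tau_{j-1})/\alpha^2$ is $\delta^2+\delta(\eta-\delta)+o(1)=\delta\eta+o(1)$. Therefore
\[
\sum_{j\le\cN}\big[\alpha^2A_j-\gamma(X_{\tau_{j-1}})(\tau_j-\tau_{j-1})\big]
\]
is the sum of a martingale with variance $O(\alpha^4\E\cN)=O(\alpha^2)$ and a term $o(\alpha^2\cN)$. It tends to zero in probability.

During a cycle, $X$ stays within $\alpha$ of its starting value. Also $\tau_\cN\toP1$, because $\E\sum_{j\le\cN}(\tau_j-\tau_{j-1})^2=O(\alpha^2)$. So $\alpha^2\sum_{j\le\cN}A_j\toP\Gamma^{[\delta]}$. By Lemma~\ref{lem:exit}(a), the third derivatives of $\log\Lambda_n$ are $O_\Pb(\alpha^{-2})$, uniformly on $\Theta$. Taylor's formula now verifies the hypothesis of Lemma~\ref{lem:sweet} with $r_n=1/\alpha$, and (b) follows.
\end{proof}

\paragraph{Proof of Proposition~\ref{prop:limit}: upper bound.}
Take $X=\theta W$, $\theta_0=1$ and $\alpha=b\sqrt{\Delta_n}$. Let $L_n$ be the likelihood ratio of $Y$ at $\theta=1+\alpha$. By Theorem~\ref{thm:fine}, $\E L_n^{1/2}\to\exp(-b^2I(b)/8)$. Since $L_n=\E[\Lambda_n(1+\alpha)\,|\,Y]$, Jensen's inequality gives $\E L_n^{1/2}\ge\E\Lambda_n(1+\alpha)^{1/2}$. Lemma~\ref{lem:cycle}(b) then yields $b^2I(b)\le J(\delta)$. Let $\delta\to0$.

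\paragraph{Proof of Proposition~\ref{prop:limit}: lower bound.}
Let $X_t=V_0+\sigma W_t$ for $t\in\R$, with $V_0$ uniform on $[0,1)$, and put $h=b^{-2}$. The increments of $\lfloor X_{ih}\rfloor$, multiplied by $b$, form the rounded random walk with $\beta=b$ and $c=\sigma^2$. At $\sigma=1$, their information per unit of time is $b^2I(b)$.

Write $\nu(\psi)=\sum_e\int\psi\,\nu\,dt$. Let $\psi\ne0$ be smooth with compact support in $(0,\infty)\times\{0,1\}$, and suppose $\nu(\psi)=0$. Define
\[
g_t^0=\psi(\zeta_t,e_t)/\zeta_t,
\]
where $\zeta_t$ and $e_t$ are the length and type of the excursion of $X$ away from $\Z$ that straddles $t$. To define $g^h_t$, take the maximal run of equal values of $\lfloor X_{ih}\rfloor$ that contains $i=\lfloor t/h\rfloor$. Replace $\zeta_t$ by $h$ times its length, and $e_t$ by the indicator that the values just before and just after the run differ.

These functionals are bounded, and they depend on the increments of $\lfloor X\rfloor$ in a window of bounded length around $t$. Brownian motion crosses a level immediately before and after each excursion from it. Hence $g_t^h\to g_t^0$ almost surely as $h\to0$. For $h\ge0$, put
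\[
m_h(\sigma)=\E_\sigma g^h_0,\qquad s_h^2=\lim_{T\to\infty}T^{-1}\mathrm{Var}_{\sigma=1}\int_0^Tg_t^h\,dt .
\]
The Cram\'er--Rao inequality for the time average of $g^h$ gives, as $T\to\infty$,
\begin{equation}\label{eq:cr}
m_h'(1)^2\le b^2I(b)\,s_h^2 .
\end{equation}

We let $h\to0$ in \eqref{eq:cr}. The process $X$ modulo $1$ satisfies Doeblin's condition, so the covariances of $g^h$ decay exponentially in time, uniformly in $h$. Dominated convergence gives $s_h^2\to s_0^2$.

For the derivative, use stationarity to move the windows into a fixed interval $[0,T_0]$. Consider the cycle experiment with $\alpha=1$ and horizon $T_0$, preceded by the time and side of the first exit from $[0,1)$. The side is uniform and independent of the time. The time has density $\sigma^2\varrho(\sigma^2t)$, where $\varrho(t)=4\sum_{k\text{ odd}}e^{-\pi^2k^2t/2}$ satisfies $|t\varrho'/\varrho|\le C(1+t)$. The likelihood ratio $\Lambda(\sigma)$ of this experiment is $C^1$, and its score is bounded in $L^2$ under $\sigma$, for $\sigma$ near $1$. The family $\Lambda(\sigma)$ is uniformly integrable by Scheff\'e's lemma, and then so is $\Lambda'(\sigma)$ by the Cauchy--Schwarz inequality. Hence $m_h'(1)=\E[g^h\Lambda'(1)]$, with the same integrable variable $\Lambda'(1)$ for all $h\ge0$. It follows that $m_h'(1)\to m_0'(1)$.

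We compute the limits by It\^o's excursion theory (Revuz and Yor, 1999, Chapter~XII). For $\sigma=1$, the lengths and types of the excursions form a Poisson point process in local time, with intensity $\nu=\lim_{\delta\to0}f_\delta(\cdot;1)/\delta$. The straddling excursion has density $t\,\nu(t,e)$. Changing $\sigma$ divides lengths by $\sigma^2$, so $m_0(\sigma)=\sigma^4\sum_e\int\psi(t,e)\,\nu(\sigma^2t,e)\,dt$. Since $\nu(\psi)=0$,
\[
m_0'(1)=\nu(\psi\,\omega),\qquad\omega=3+2t\,\partial_t\nu/\nu .
\]
Up to a bounded term, $\int_0^Tg_t^0\,dt$ is the sum of $\psi$ over the excursions that begin in $[0,T]$. This is a martingale in local time, stopped at the local time accumulated by time $T$. By Wald's identity and the normalization of $\nu$, that local time has mean $T+O(1)$. Hence $s_0^2=\nu(\psi^2)$, and \eqref{eq:cr} gives
\[
\liminf_{b\to\infty}b^2I(b)\ge\nu(\psi\,\omega)^2/\nu(\psi^2).
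\]
The admissible $\psi$ are dense in $L^2(\nu)$. Indeed, $\nu$ has infinite mass, so a nonzero value of $\nu(\psi)$ can be removed by subtracting $\nu(\psi)\psi_1/\nu(\psi_1)$, with $0\le\psi_1\le1$ and $\nu(\psi_1)$ large. This correction has squared norm at most $\nu(\psi)^2/\nu(\psi_1)$. The supremum of the last ratio is therefore $\nu(\omega^2)=J$. \qed

\section{Proofs of Theorem~\ref{thm:coarse} and Corollary~\ref{cor:wald}}

Write $\theta_u=\theta_0+\alpha u$ and $\mathcal U_n=\{u:\theta_u\in\Theta\}$. Let $\ell_n^\Qb$ be the log-likelihood of $Y$ in the model $(\Qb_\theta)$. The matrix $\Gamma$ of the theorem is positive definite by Assumption~\ref{A:id}.

\paragraph{Step 1: removing the drift.}
Put $\bar\mu=\mu/\sigma-\frac12\partial_x\sigma$, $A(x;\theta)=\int_0^x(\bar\mu/\sigma)(y;\theta)\,dy$ and $\Phi=\frac12(\bar\mu^2+\sigma\partial_x\bar\mu)$. By Girsanov's theorem and It\^o's formula, on $[0,t_n]$,
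\[
\frac{d\Pb_\theta}{d\Qb_\theta}=\exp\Big(A(X_{t_n};\theta)-\int_0^{t_n}\Phi(X_t;\theta)\,dt\Big).
\]
Under $\Qb_\theta$ and given $(X_{t_i})$, the pieces of $F(X;\theta)$ are independent Brownian bridges. The function $\Phi$ is bounded and Lipschitz. So the $i$th piece contributes to the logarithm of the conditional mean of this density the amount
\[
-\Delta_n\Phi(X_{t_{i-1}};\theta)+O\big(\Delta_n(|X_{t_i}-X_{t_{i-1}}|+\sqrt{\Delta_n})\big).
\]
This bound holds along every path compatible with $Y$. Integrating over these paths gives, uniformly in $\theta$,
\[
\ell_n(\theta)=\ell_n^\Qb(\theta)+\Psi_n(\theta)+O\Big(\alpha+\sqrt{\Delta_n}+\alpha\Delta_n\sum_i|Y_i-Y_{i-1}|\Big),
\]
where $\Psi_n(\theta)=A(\alpha Y_n;\theta)-\Delta_n\sum_i\Phi(\alpha Y_{i-1};\theta)$. The remainder is $o_\Pb(1)$, and the Lipschitz constant of $\Psi_n$ is $O_\Pb(1)$.

The laws $\Pb_{\theta_0}$ and $\Qb_{\theta_0}$ are equivalent on $[0,1]$. Assumption~\ref{A:id}, convergence in probability and stable convergence therefore pass from one to the other. It suffices to prove two statements under $\Qb_{\theta_0}$, for $L_n(u)=\exp(\ell_n^\Qb(\theta_u)-\ell_n^\Qb(\theta_0))$. The first is \eqref{eq:lamn}, and the second is
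\begin{equation}\label{eq:tail}
\lim_{M\to\infty}\limsup_n\Qb_{\theta_0}\Big(\sup_{u\in\mathcal U_n,\,|u|\ge M}L_n(u)>\varepsilon\Big)=0\qquad\text{for every }\varepsilon>0.
\end{equation}
Given these, \eqref{eq:lamn} holds for $\ell_n$, and $\alpha^{-1}(\hat\theta_n-\theta_0)$ is tight. Part (b) then follows as in Step~3 of Appendix~\ref{app:fine}. From now on, $\E$ refers to $\Qb_{\theta_0}$.

\paragraph{Step 2: trapping the likelihood ratio.}
Fix $b\ge1$, and keep every $k_n$th observation, where $k_n=\lfloor\beta_n^2/b^2\rfloor\to\infty$. This subsample has size $n'=\lfloor n/k_n\rfloor$ and step $\Delta'=k_n\Delta_n$. We have $n'\Delta'\to1$, $\alpha/\sqrt{\Delta'}\to b$ and $\alpha\sqrt{n'}\to b$, so Theorem~\ref{thm:fine} applies to it. Its likelihood ratio $L_n^b(u)$ at $\theta_u$ satisfies
\[
\log L_n^b(u)=u^\T S_n^b-\tfrac12u^\T\Gamma^bu+o_\Pb(1),\qquad
\Gamma^b=\int_0^1\Big[\frac{b^2}{\sigma^2}I\Big(\frac b\sigma\Big)\partial_\theta\sigma\,\partial_\theta\sigma^\T\Big](X_t;\theta_0)\,dt,
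\]
and $S_n^b$ converges stably to $(\Gamma^b)^{1/2}N$. By Proposition~\ref{prop:limit} and Lemma~\ref{lem:exit}(b), $\Gamma^b\to\Gamma$ as $b\to\infty$ and $\Gamma^{[\delta]}\to\Gamma$ as $\delta\to0$, boundedly.

Fix $u$ and omit it from the notation. The three experiments are nested, so $L_n^b$ is a conditional mean of $L_n$, and $L_n$ is a conditional mean of $\Lambda_n(\theta_u)$. The first fact gives the equality below, and the second gives the inequality:
\[
\E\Big[\big(\sqrt{L_n/L_n^b}-1\big)^2\sqrt{L_n^b}\Big]=2\,\E\Big[\sqrt{L_n^b}-\sqrt{L_n}\Big]\le2\,\E\Big[\sqrt{L_n^b}-\sqrt{\Lambda_n(\theta_u)}\Big].
\]
By Lemma~\ref{lem:cycle}(b), the right side converges to $2\,\E[\exp(-u^\T\Gamma^bu/8)-\exp(-u^\T\Gamma^{[\delta]}u/8)]$. This tends to zero as $\delta\to0$ and $b\to\infty$. The limit laws of $\log L_n^b$ are tight uniformly in $b$. Therefore, for every $\varepsilon>0$,
\begin{equation}\label{eq:trap}
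\lim_{b\to\infty}\limsup_n\Qb_{\theta_0}\big(|\log L_n(u)-u^\T S_n^b+\tfrac12u^\T\Gamma u|>\varepsilon\big)=0 .
\end{equation}

Define the $j$th coordinate of $S_n$ as $\log L_n(u)+\frac12\Gamma_{jj}(\hat X_n)$, with $u$ the $j$th coordinate vector. By \eqref{eq:trap}, $S_n-S_n^b$ tends to zero in probability as $n\to\infty$ and then $b\to\infty$. Hence $S_n$ converges stably to $\Gamma^{1/2}N$, and for each fixed $u$,
\begin{equation}\label{eq:point}
\log L_n(u)=u^\T S_n-\tfrac12u^\T\Gamma u+o_\Pb(1).
\end{equation}

\paragraph{Step 3: local uniformity.}
Fix $\delta$ and an exponent $q>\max(p,2)$. Put $f(u)=\Lambda_n(\theta_u)^{1/q}$ and $w(u)=\alpha\,\partial_\theta\log\Lambda_n(\theta_u)$, so that
\[
|f|^q+|\nabla f|^q\le(1+|w|^q)\,\Lambda_n(\theta_u).
\]
By a change of measure and Lemma~\ref{lem:cycle}(a), the right side has bounded mean, uniformly in $u$ and $n$. On a ball $\{|u|\le M\}$, Morrey's inequality gives
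\[
|f(u)^q-f(u')^q|\le C_M|u-u'|^{1-p/q}\,\|f\|_{W^{1,q}}^q .
\]
Take conditional means given $Y$. Since $Y$ is discrete, $L_n(u)=\E[f(u)^q\,|\,Y]$ for all $u$ simultaneously. So the H\"older constant of $L_n$ on the ball has bounded mean. Together with \eqref{eq:point}, this gives
\[
\sup_{|u|\le M}\big|L_n(u)-\exp(u^\T S_n-\tfrac12u^\T\Gamma u)\big|\toP0.
\]
The exponent is tight uniformly on the ball, so \eqref{eq:lamn} follows.

\paragraph{Step 4: the tails.}
Let $\varepsilon'>0$. Apply \eqref{eq:major} to the subsample with $b=1$. There are $\kappa'>0$ and $M_0$ such that the event
\[
E_n=\big\{L_n^1(u)\le e^{-\kappa'|u|^2}\text{ for all }u\in\mathcal U_n\text{ with }|u|\ge M_0\big\}
\]
has probability at least $1-\varepsilon'$ for large $n$. This event is determined by the subsample. Hence, for $|u|\ge M_0$,
\[
\Qb_{\theta_u}(E_n)=\E[\mathbf 1_{E_n}L_n^1(u)]\le e^{-\kappa'|u|^2}.
\]
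Since $\Theta$ is a convex body, each point of $\mathcal U_n$ is the vertex of a cone in $\mathcal U_n$ of fixed aperture and of fixed height at most one. We apply the Sobolev inequality to $f$ on these cones, then change measure, and then use the Cauchy--Schwarz inequality and Lemma~\ref{lem:cycle}(a). For $M\ge M_0+1$, with all $u$ in $\mathcal U_n$,
\[
\begin{aligned}
\E\Big[\mathbf 1_{E_n}\sup_{|u|\ge M}L_n(u)\Big]&\le\E\Big[\mathbf 1_{E_n}\sup_{|u|\ge M}f(u)^q\Big]
\le C\int_{|u|\ge M-1}\E_{\theta_u}\big[\mathbf 1_{E_n}(1+|w(u)|^q)\big]\,du\\
&\le C\int_{|u|\ge M-1}e^{-\kappa'|u|^2/2}\,du .
\end{aligned}
\]
The last integral tends to zero as $M\to\infty$. Markov's inequality gives \eqref{eq:tail}, because $\varepsilon'$ is arbitrary. This completes the proof of Theorem~\ref{thm:coarse}. \qed

\paragraph{Proof of Corollary~\ref{cor:wald}.}
Every subsequence has a further subsequence along which $\beta_n\to\beta\in[0,\infty]$. If $\beta<\infty$, then $\hat\Gamma_n/n$ converges in probability to the matrix $\Gamma$ of Theorem~\ref{thm:fine}, by continuity of $I$. If $\beta=\infty$, then $\alpha_n^2\hat\Gamma_n$ converges in probability to the matrix $\Gamma$ of Theorem~\ref{thm:coarse}, by Proposition~\ref{prop:limit}. In both cases, stable convergence of the MLE gives the limit $\Gamma^{1/2}\Gamma^{-1/2}N=N$. \qed

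\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt\parsep=0pt}
\small
\item A\"it-Sahalia, Y. and Jacod, J. (2014). \emph{High-Frequency Financial Econometrics}. Princeton University Press.
\item Bickel, P. J., Ritov, Y. and Ryd\'en, T. (1998). Asymptotic normality of the maximum-likelihood estimator for general hidden Markov models. \emph{Ann. Statist.} 26, 1614--1635.
\item Dacunha-Castelle, D. and Florens-Zmirou, D. (1986). Estimation of the coefficients of a diffusion from discrete observations. \emph{Stochastics} 19, 263--284.
\item Delattre, S. (1997). \emph{Estimation du coefficient de diffusion d'un processus de diffusion en pr\'esence d'erreurs d'arrondi}. PhD thesis, Universit\'e Paris 6.
\item Delattre, S. and Jacod, J. (1997). A central limit theorem for normalized functions of the increments of a diffusion process, in the presence of round-off errors. \emph{Bernoulli} 3, 1--28.
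\item Dohnal, G. (1987). On estimating the diffusion coefficient. \emph{J. Appl. Probab.} 24, 105--114.
\item Douc, R., Moulines, \'E. and Ryd\'en, T. (2004). Asymptotic properties of the maximum likelihood estimator in autoregressive models with Markov regime. \emph{Ann. Statist.} 32, 2254--2304.
\item Fukasawa, M. and Ogihara, T. (2020). Malliavin calculus techniques for local asymptotic mixed normality and their application to degenerate diffusions. arXiv:2005.14599.
\item Gloter, A. and Gobet, E. (2008). LAMN property for hidden processes: the case of integrated diffusions. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 44, 104--128.
\item Gloter, A. and Jacod, J. (2001). Diffusions with measurement errors. I. Local asymptotic normality. \emph{ESAIM Probab. Stat.} 5, 225--242.
\item Gobet, E. (2001). Local asymptotic mixed normality property for elliptic diffusion: a Malliavin calculus approach. \emph{Bernoulli} 7, 899--912.
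\item Ibragimov, I. A. and Has'minskii, R. Z. (1981). \emph{Statistical Estimation: Asymptotic Theory}. Springer.
\item Jacod, J. (1996). La variation quadratique du brownien en pr\'esence d'erreurs d'arrondi. \emph{Ast\'erisque} 236, 155--162.
\item Jeganathan, P. (1982). On the asymptotic theory of estimation when the limit of the log-likelihood ratios is mixed normal. \emph{Sankhy\=a Ser. A} 44, 173--212.
\item Jeganathan, P. (1983). Some asymptotic properties of risk functions when the limit of the experiment is mixed normal. \emph{Sankhy\=a Ser. A} 45, 66--87.
\item Le Cam, L. and Yang, G. L. (1988). On the preservation of local asymptotic normality under information loss. \emph{Ann. Statist.} 16, 483--520.
\item Li, Y. and Mykland, P. A. (2015). Rounding errors and volatility estimation. \emph{J. Financ. Econom.} 13, 478--504.
\item Nguyen, D. (2026). Exact and approximate maximum likelihood estimation for multivariate diffusions under high-frequency sampling. arXiv:2611.22675.
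\item Ogihara, T. (2018). Parametric inference for nonsynchronously observed diffusion processes in the presence of market microstructure noise. \emph{Bernoulli} 24, 3318--3383.
\item Revuz, D. and Yor, M. (1999). \emph{Continuous Martingales and Brownian Motion}, 3rd ed. Springer.
\item Robert, C. Y. and Rosenbaum, M. (2011). A new approach for the dynamics of ultra-high-frequency data: the model with uncertainty zones. \emph{J. Financ. Econom.} 9, 344--366.
\item Rosenbaum, M. (2009). Integrated volatility and round-off error. \emph{Bernoulli} 15, 687--720.
\item Sweeting, T. J. (1980). Uniform asymptotic normality of the maximum likelihood estimator. \emph{Ann. Statist.} 8, 1375--1381.
\item Yang, N., Chen, N. and Wan, X. (2019). A new delta expansion for multivariate diffusions via the It\^o--Taylor expansion. \emph{J. Econometrics} 209, 256--288.
\end{list}

\end{document}
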